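\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\s{\sigma}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\begin{center}
{\Large Sharp constants for decompositions with a fixed number of terms in Lorentz spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract:} {\small Let $\|f\|_{(p,s),N}$ be the infimum of $\sum_{k=1}^N\|f_k\|_{p,s}$ over all ways of writing $f\in L^{p,s}$ as $f_1+\dots+f_N$. Barza, Kolyada and Soria proved that, for $1<p<s\le\infty$, this quantity tends to the dual norm $\|f\|'_{p,s}$ as $N\to\infty$. We find the optimal constants relating the two functionals for every $N\ge2$. In particular, the convergence is uniform on the unit ball, with exact rate $N^{-s(p-1)/(s-p)}$. We also find the best constant in the triangle inequality with $N$ terms, for all $N$ and all $0<p<\infty$, $0<s\le\infty$, and the best constant in the $p$-triangle inequality for $p<1$, $s\ge p$.}

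\section{Introduction}

\noindent
For $0<p<\infty$ and $0<s\le\infty$, the Lorentz space $L^{p,s}(R,\mu)$ carries the quasi-norm
$$
\|f\|_{p,s}=\big\|t^{1/p}f^*(t)\big\|_{L^s(dt/t)},
$$
where $f^*$ is the non-increasing rearrangement of $f$ (our notation follows \cite{BS}). It is a norm precisely when $1\le s\le p$ \cite{Lo}. For the other indices one asks for the best constant in
\begin{equation}\label{tri}
\Big\|\sum_{k=1}^Nf_k\Big\|_{p,s}\le C\sum_{k=1}^N\|f_k\|_{p,s}.
\end{equation}
This amounts to comparing $\|f\|_{p,s}$ with the {\it $N$-term decomposition functional}
$$
\|f\|_{(p,s),N}=\inf\Big\{\sum_{k=1}^N\|f_k\|_{p,s}:\ f=\sum_{k=1}^Nf_k\Big\}.
$$

Let $1<p<s\le\infty$. The main theorem of Barza, Kolyada and Soria \cite[Theorem 5.2]{BKS} identifies the limit of these functionals with the {\it dual norm}:
\begin{equation}\label{bks}
\lim_{N\to\infty}\|f\|_{(p,s),N}=\|f\|'_{p,s}:=\sup\Big\{\int_Rfg\,d\mu:\|g\|_{p',s'}=1\Big\}.
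\end{equation}
They also showed that the least constant which serves in (\ref{tri}) for all $N$ at once is
$$
c_{p,s}=(p/s)^{1/s}(p'/s')^{1/s'}.
$$
Results of this kind have been obtained for weighted Lorentz spaces \cite{BaS,KP}, sequence spaces \cite{BMP} and Orlicz--Lorentz spaces \cite{KR}. They all allow arbitrarily many summands, and in the proof of (\ref{bks}) the number needed for a given accuracy depends on $f$. As far as we know, for $\max(1,p)<s<\infty$ the best constant in (\ref{tri}) was not known even for $N=2$.
\medskip

We solve both problems for each $N\ge2$. For $s>\max(1,p)$ put
\begin{equation}\label{alpha}
\a=\frac{s/p-1}{s-1}\quad(\a=1/p\ \text{ if }s=\infty),\qquad\f(t)=t^{-\a},
\end{equation}
and
$$
h(t)=\frac1N\,\f\Big(\frac tN\Big)+\frac{N-1}N\,\f\Big(1-\frac{N-1}N\,t\Big),\qquad0<t\le1.
$$
Let $t_2=1$, and for $N\ge3$ let $t_N$ be the unique root in $(0,1)$ of the equation $(1-t)h(t)=\int_t^1h$. We prove that the best constant in (\ref{tri}) is
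\begin{equation}\label{CN}
C_N=\Big(\frac sp\int_0^1h\big(\min(t,t_N)\big)^{1-s}\,dt\Big)^{-1/s},
\end{equation}
with $C_N=h(t_N)$ if $s=\infty$. Our main result (Theorem \ref{Main}) states that, for $1<p<s\le\infty$ and every $N\ge2$,
\begin{equation}\label{main}
\|f\|'_{p,s}\le\|f\|_{(p,s),N}\le\frac{c_{p,s}}{C_N}\,\|f\|'_{p,s},
\end{equation}
and that both constants are optimal. Since $C_N\to c_{p,s}$, this contains (\ref{bks}), and it gives the exact rate of convergence (Corollary \ref{Rate}).
\medskip

Formula (\ref{CN}) is also valid for $p\le1$. For $p<1$ it leads to the best constant in the $p$-triangle inequality of Stein, Taibleson and Weiss \cite{STW}. Seeger and Trebels \cite[\S2.5]{ST} asked for precise information on this constant, and in particular whether a logarithmic factor in their bound is needed. Theorem \ref{Ptri} shows that it is not.
\medskip

As in \cite{KR}, we view the quasi-norm as an infimum over rearrangements of a weight. Decompositions of $f$ then correspond to averages of $N$ rearrangements of $\f$. Such averages are studied in the theory of risk aggregation. The least dispersed one was constructed by B. Wang and R. Wang \cite{WW} (see also \cite{BJW}), and we use their mixability theorem. For $s=\infty$ the value of $C_N$ is a reformulation of known bounds for quantiles of sums \cite{WPY,BLLW}. The upper estimate in (\ref{main}) requires averages which follow the shape of an arbitrary function majorized by $\f$. Their construction is the main part of the paper.
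\medskip

Section 2 collects the auxiliary facts. In Section 3 we describe the least dispersed average and obtain $C_N$. Section 4 contains the construction just mentioned, and Section 5 the proof of (\ref{main}). Section 6 deals with the triangle inequalities.
\medskip

In what follows $\mu$ is a nonzero, nonatomic, $\s$-finite measure and $N\ge2$. Factors such as $(p/s)^{1/s}$ are equal to $1$ when $s=\infty$.

\section{Auxiliary propositions}

\noindent
A {\it law} is a Borel probability measure. A function on a set of finite positive measure is regarded as a random variable with respect to the normalized measure. Since $\mu$ is nonatomic, any law on $\R^N$ is the law of a vector function on any such subset of $R$. The {\it rearrangement} of a law $\nu$ on $[0,\infty)$ is the non-increasing function on $(0,1)$ with law $\nu$. An {\it $N$-average} of $\nu$ is a random variable $u=(X_1+\dots+X_N)/N$, where each $X_k$ has law $\nu$ and the dependence is arbitrary.

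The following theorem is proved in \cite{WW}.

\begin{teo}\label{Mix}
Let $\nu$ have a monotone density on a bounded interval $[A,B]$, and let
$$
A+\frac{B-A}N\le\mean\nu\le B-\frac{B-A}N.
$$
Then $\nu$ has a constant $N$-average.
\end{teo}

For a non-increasing density the second inequality is automatic. We also recall that, with $\mu_f(y)=\mu\{|f|>y\}$,
\begin{equation}\label{dist}
\|f\|_{p,s}^s=p\int_0^\infty y^{s-1}\mu_f(y)^{s/p}\,dy,\qquad\|f\|_{p,\infty}=\sup_{y>0}y\,\mu_f(y)^{1/p}.
\end{equation}

\begin{lem}\label{Weight}
Let $f\ge0$ vanish outside a set $E$ with $0<\mu(E)=L<\infty$.
\begin{enumerate}
\item If $p\le s<\infty$ and $\s:E\to(0,\infty)$ satisfies $\mu\{\s<t\}\le t$ for all $t>0$, then $\|f\|_{p,s}^s\le\int_Ef^s\s^{s/p-1}d\mu$.
\item Let $s>\max(1,p)$, and let $u$ be the arithmetic mean of $N$ positive functions $X_k$ on $E$, each equimeasurable with $\f\chi_{(0,L)}$. Then
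$$
\|f\|_{(p,s),N}\le\|fu^{-1/s'}\|_{L^s(E)}.
$$
\end{enumerate}
\end{lem}
\begin{proof}
For $G\subset E$ we have $\int_G\s^{s/p-1}d\mu\ge(p/s)\mu(G)^{s/p}$. Taking $G=\{f>y\}$ and using (\ref{dist}), we get (1).

To prove (2), set $f_k=fX_k/(Nu)$. If $s=\infty$, then $\|f_k\|_{p,\infty}\le\|f/u\|_\infty/N$. If $s<\infty$, then (1) with $\s=X_k^{-1/\a}$ gives $\|f_k\|_{p,s}^s\le\int_Ef^s(Nu)^{-s}X_k\,d\mu$. Hence
$$
\Big(\sum_k\|f_k\|_{p,s}\Big)^s\le N^{s-1}\sum_k\|f_k\|_{p,s}^s\le\int_Ef^su^{1-s}d\mu.
$$
\end{proof}

Simple functions are not dense in $L^{p,\infty}$, so we shall use the next lemma in place of density.

\begin{lem}\label{Fatou}
Let $f\in L^{p,s}$. If $\|g\|_{(p,s),N}\le M$ for every simple $g$ with $0\le g\le|f|$, then $\|f\|_{(p,s),N}\le M$.
\end{lem}
\begin{proof}
If $|g|\le|f|$ and $f=\sum f_k$, then $g$ is the sum of the functions $g|f_k|/\sum_j|f_j|$. Thus $\|\cdot\|_{(p,s),N}$ is monotone, and nonnegative summands suffice for a nonnegative function. At the cost of a factor $1+\e$ we may therefore assume that $f=\sum_{j\in\mathbb Z}(1+\e)^j\chi_{E_j}$, with disjoint sets $E_j$ of finite measure.

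Write the partial sum over $|j|\le n$ as $\sum_kg_{n,k}$, where $g_{n,k}\ge0$ and $\sum_k\|g_{n,k}\|_{p,s}\le M+1/n$. Along a subsequence, the laws of the bounded vectors $(g_{n,1},\dots,g_{n,N})$ on $E_j$ converge weakly, for every $j$ with $\mu(E_j)>0$. Define $(f_1,\dots,f_N)$ on $E_j$ so that it has the limit law, and as zero elsewhere. Then $\sum f_k=f$ and $\mu_{f_k}(y)\le\liminf_n\mu_{g_{n,k}}(y)$. It remains to apply (\ref{dist}) and Fatou's lemma.
\end{proof}

For a function $\psi\ge0$ on $(0,1]$ and $0<t\le1$ set
$$
H\psi(t)=\frac1N\,\psi\Big(\frac tN\Big)+\frac{N-1}N\,\psi\Big(1-\frac{N-1}N\,t\Big).
$$
Then
\begin{equation}\label{J}
\int_t^1H\psi=\int_{J_t}\psi,\qquad\text{where}\quad J_t=\Big(\frac tN,\ \frac tN+1-t\Big).
\end{equation}
Our last lemma is a sign change argument of the type used for the convex transform order \cite{vZ}.

\begin{lem}\label{Comp}
Let $\xi_0,\xi\ge0$ be integrable, non-increasing and locally absolutely continuous on $(0,1]$. Assume that $\xi_0(1)=0$ and $\xi'=g\xi_0'$, where $g\ge0$ is bounded and non-decreasing. Fix $t\in[0,1]$, $\b\ge0$, $\delta\in\R$, and put
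$$
\Lambda(\xi)=\int_0^tH\xi-\b\int_0^t\xi-\delta\int_0^1\xi.
$$
If $\Lambda(1)\le0$ and $\Lambda(\xi_0)\le0$, then $\Lambda(\xi)\le0$.
\end{lem}
\begin{proof}
The function $k(x)=\Lambda(\chi_{(0,x)})$ equals
$$
\min(x,t/N)+\big(x-1+(N-1)t/N\big)_+-\b\min(x,t)-\delta x.
$$
It is linear on $[0,t/N]$ and convex on $[t/N,1]$, with $k(0)=0$ and $k(1)\le0$. So for some $x_0$ we have $k\ge0$ on $[0,x_0]$ and $k\le0$ on $[x_0,1]$. Therefore
$$
\Lambda(\xi)=\xi(1)k(1)+\int_0^1kg\,|\xi_0'|\le g(x_0)\int_0^1k\,|\xi_0'|=g(x_0)\Lambda(\xi_0)\le0.
$$
\end{proof}

\section{The $N$-term level function}

\noindent
Let $\psi$ be positive, continuous, convex and strictly decreasing on $(0,1]$. Then $h=H\psi$ is convex. Let $\bar h(t)$ be the mean of $h$ over $(t,1)$, with $\bar h(1)=h(1)$. By (\ref{J}), it is also the mean of $\psi$ over $J_t$. Put
$$
\tau=\inf\{t\in(0,1]:h(t)\le\bar h(t)\},\qquad
\psi_N(t)=\begin{cases}h(t),&t<\tau,\\ \bar h(\tau),&t\ge\tau.\end{cases}
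$$
If $\psi$ is unbounded, then $\bar h(t)=o(\psi(t/N))$ as $t\to0$, and so $\tau>0$. If $\tau>0$, then $h(\tau)=\bar h(\tau)$, while if $\tau=0$, then $h(0+)\le\bar h(0)$. By convexity, $h$ is strictly decreasing on $(0,\tau)$. Thus $\psi_N$ is continuous and non-increasing, and it has the same integral as $\psi$. The next construction comes from \cite{WW}.

\begin{lem}\label{Coupling}
The law of $\psi$ has an $N$-average $u$ with $u^*=\psi_N$.
\end{lem}
\begin{proof}
If $\tau<1$, the law of $\psi$ on $J_\tau$ has a non-increasing density on a bounded interval $[A,B]$, and its mean is $\bar h(\tau)\ge h(\tau+)=A+(B-A)/N$. With probability $1-\tau$, let $(X_1,\dots,X_N)$ be the vector given by Theorem \ref{Mix} for this law. With probability $\tau$, choose $t\in(0,\tau)$ and an index $k$ uniformly and independently, and set $X_k=\psi(t/N)$ and $X_j=\psi(1-(N-1)t/N)$ for $j\ne k$.
\end{proof}

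Now let $\psi=\f$, with any $\a>0$. Then $h$ is strictly convex and
\begin{equation}\label{ratio}
\frac{h'(t)}{\f'(t)}=N^{\a-1}-\Big(\frac{N-1}N\Big)^2\Big(\frac t{1-(N-1)t/N}\Big)^{1+\a}.
\end{equation}
In particular, $h'(1)=0$ if $N=2$, and $h'(1)>0$ if $N\ge3$. The function $(1-t)(h(t)-\bar h(t))$ vanishes at $1$ and has derivative $(1-t)h'(t)$. It follows that $\tau$ is the number $t_N$ of the Introduction, and that $h<\bar h$ on $(t_N,1)$, so that $\bar h$ increases there. Thus $\f_N(t)=h(\min(t,t_N))$, and
\begin{equation}\label{level}
\int_t^1\f_N\le\int_t^1H\f,\quad\text{with equality for }t\le t_N.
\end{equation}
The right hand side of (\ref{ratio}) decreases in $t$ and is nonnegative on $(0,t_N)$. Consequently, {\it $\f_N$ is a convex function of $\f$}.

For a positive random variable $u$ we write
$$
M_q(u)=(\E u^{-q})^{-1/q}\quad(0<q<\infty),\qquad M_\infty(u)=\operatorname{ess\,inf}u.
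$$
In this notation (\ref{CN}) reads, for $\max(1,p)<s\le\infty$,
\begin{equation}\label{CN2}
C_N=(p/s)^{1/s}M_{s-1}(\f_N)^{1/s'}.
\end{equation}

\begin{teo}\label{Lower}
Let $0<p<\infty$ and $\max(1,p)<s\le\infty$. Then
$$
\|f\|_{p,s}\le C_N\|f\|_{(p,s),N}
$$
for all $f\in L^{p,s}(R,\mu)$, with equality for characteristic functions.
\end{teo}
\begin{proof}
Let $F=\sum_{k=1}^Nf_k$, $\l_k=\|f_k\|_{p,s}$ and $\sum\l_k=1$. We must show that $\|F\|_{p,s}\le C_N$. By monotone convergence we may assume that the $f_k$ are nonnegative simple functions supported in a set $E$ of finite measure. We omit those equal to zero. Choose measure preserving maps $\s_k:E\to(0,\mu(E))$ with $f_k=f_k^*\circ\s_k$ (see \cite[Ch.~2, \S7]{BS}), and put $u=\sum\l_k\,\f\circ\s_k$. If $s=\infty$, then $F\le u$. If $s<\infty$, the function $(x,y)\mapsto x^sy^{1-s}$ is subadditive and $\f(t)^{1-s}=t^{s/p-1}$, so
\begin{equation}\label{sub}
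\int_EF^su^{1-s}d\mu\le\sum_k\l_k^{1-s}\|f_k\|_{p,s}^s=1.
\end{equation}

Let $G\subset E$, $\mu(G)=m>0$, and consider the random variable $w=m^\a u$ on $G$. For $0<t<1$ there is a set $G'\subset G$ of measure $m(1-t)$ on which $\s_k>mt/N$ for all $k$. Hence
$$
\int_t^1w^*\le\frac1m\int_{G'}w\,d\mu\le\int_{J_t}\f=\int_t^1H\f
$$
(this is a case of an inequality in \cite{ELW}). By (\ref{level}), we get $\int_t^1w^*\le\int_t^1\f_N$ for $t\le t_N$. The same holds for $t>t_N$, since $w^*$ is non-increasing and $\f_N$ is constant there.

Letting $t\to1$ we obtain $\operatorname{ess\,inf}_Gu\le m^{-\a}\f_N(1)$. With $G=\{F>y\}$ this settles the case $s=\infty$. If $s<\infty$, then $\int_0^1\f_N^{-s}w^*\le\int_0^1\f_N^{1-s}$ by Hardy's lemma, because $\f_N^{-s}$ is non-decreasing. Integrating the inequality
$$
(w^*)^{1-s}\ge s\f_N^{1-s}-(s-1)\f_N^{-s}w^*,
$$
we find that
$$
\int_Gu^{1-s}d\mu\ge m^{s/p}\int_0^1\f_N^{1-s}=\frac ps\,C_N^{-s}m^{s/p}.
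$$
Take $G=\{F>y\}$ and integrate against $sy^{s-1}dy$. By (\ref{dist}) and (\ref{sub}), $\|F\|_{p,s}\le C_N$.

Finally, let $\mu(E)=L$. Lemma \ref{Coupling} for $\psi=L^{-\a}\f$ and Lemma \ref{Weight}(2) give
$$
\|\chi_E\|_{(p,s),N}\le L^{1/p}M_{s-1}(\f_N)^{-1/s'}=\|\chi_E\|_{p,s}/C_N.
$$
\end{proof}

\section{The splitting of the weight}

\noindent
In this section $0<\a<1$ and $0<q\le\infty$ are independent parameters, and
$$
r=r_q=(1-\a)M_q(\f_N).
$$
For a bounded interval $I\subset(0,\infty)$, let $\pi_I$ be the law of $\f$ on $I$. Our aim is Theorem \ref{Split}. Until then we assume that $q<\infty$.

For a law $\nu$ on $[c,\infty)$, $c>0$, put
$$
Y(\nu)=\max\{M_q(u):u\text{ is an $N$-average of }\nu\}.
$$
The maximum exists by weak compactness, and $Y(\nu)\le\mean\nu$. Mixing joint laws shows that $Y^{-q}$ is convex, so the sets $\{Y\ge y\}$ are convex. If $\psi$ is the rearrangement of $\nu$, we can write $X_k=\psi(U_k)$ with uniformly distributed $U_k$. Hence $Y$ is monotone in $\psi$, and
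$$
|Y(\nu)^{-q}-Y(\tilde\nu)^{-q}|\le C(c,q,N)\int_0^1\min(1,|\psi-\tilde\psi|).
$$
Thus $Y$ is weakly continuous.

Put $\kappa=1+1/\a$. Let $\K$ be the class of laws which have a density $\rho=W^{-\kappa}$ on an interval $(A,A')\subset(1,\infty)$, where $W$ is positive, convex and non-decreasing (these are convex measures in the sense of Borell \cite{Bo}). It contains $\pi_I$ for $I\subset(0,1)$, and it is stable under normalized restriction to subintervals. If $T(x)=\nu(x,\infty)$, then
$$
(\kappa-1)W'(x)T(x)\le\int_x^{A'}(\kappa-1)W'W^{-\kappa}\le W(x)^{1-\kappa}.
$$
This says that $(TW^{\kappa-1})'\le0$, that is,
\begin{equation}\label{hazard}
T^{1+\a}/\rho\quad\text{is non-increasing on }(A,A').
\end{equation}
Let $\K'$ be the class of laws with a concave non-decreasing density on a bounded subinterval of $(1,\infty)$.

We first show that on these two classes $Y$ lies above an affine functional which touches it at the law of $\f$.

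\begin{lem}\label{Theta}
There is a Lipschitz function $\Theta$ on $[1,\infty)$ such that
\begin{align}
Y(\nu)&\ge\int\Theta\,d\nu,&&\nu\in\K\cup\K',\label{tha}\\
\int_t^1\Theta(\f)&\ge r\int_t^1\f,&&0\le t<1.\label{thb}
\end{align}
\end{lem}
\begin{proof}
Put $\xi_0=\f-1$ and $\theta=(\f_N(1)-1)/\E\xi_0\in(0,1)$. For $z>1$ define $\tau_z\in(0,1)$ by $\f_N(\tau_z)=z\f_N(1)$, and set $d_z=\xi_0(\tau_z)$ and $\b_z=(z-1)/d_z$. The function
$$
\Delta_z=\f_N-1-z\theta\,\E\xi_0-\b_z\xi_0
$$
is a convex function of $\xi_0$. It vanishes at $t=\tau_z$ and is negative at $t=1$. So $\Delta_z\ge0$ on $(0,\tau_z)$ and $\Delta_z\le0$ on $(\tau_z,1)$. This is also true for $z=1$, if we set $\tau_1=1$ and $d_1=\b_1=0$. Let $\gamma_z=\int_0^{\tau_z}\Delta_z/\E\xi_0$. Then $0\le\gamma_z\le1$ and $\gamma_1=1-\theta$. Also $0\le\b_z\le1$, since $\f_N/\xi_0\to N^{\a-1}$ as $t\to0$.

Let $\nu\in\K\cup\K'$ have rearrangement $\psi=1+\xi$. We claim that some $N$-average $u$ of $\nu$ satisfies
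\begin{equation}\label{key}
\int_0^t(u^*-1)\le\b_z\int_0^t\xi+(\gamma_z+z\theta t)\,\E\xi
\end{equation}
for all $t\in[0,1]$ and $z\ge1$. For $\psi=\f$ and $u^*=\f_N$ this holds by the choice of $\gamma_z$, with equality at $t=\tau_z$. From the case $t=1$ and from $\gamma_z\ge0$ we get
\begin{equation}\label{const}
t\le\b_zt+\gamma_z+z\theta t,\qquad0\le t\le1.
\end{equation}

{\it Case 1: $\nu\in\K$.} Here $\psi$ is convex, and we take $u^*=\psi_N$ (Lemma \ref{Coupling}). By (\ref{hazard}), the ratio $\xi'(t)/\xi_0'(t)=t^{1+\a}/(\a\rho(\psi(t)))$ is bounded and non-decreasing. Apply Lemma \ref{Comp} with $\b=\b_z$ and $\delta=\gamma_z+z\theta t$. We have $\Lambda(1)\le0$ by (\ref{const}), and $\Lambda(\xi_0)\le0$ because $\int_0^tH\f\le\int_0^t\f_N$ by (\ref{level}). So (\ref{key}) holds with $H\psi$ in place of $u^*$. This gives (\ref{key}) for $t\le\tau$ and for $t=1$, where $\tau$ is the number in the definition of $\psi_N$. On $[\tau,1]$ the left hand side is affine and the right hand side is concave, so (\ref{key}) holds there too.

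{\it Case 2: $\nu\in\K'$, $N\ge3$.} Let $(A,A')$ be the interval of $\nu$ and $\ell=A'-A$. The function $\zeta(t)=A'-\psi(1-t)$ is the rearrangement of a law with a concave non-increasing density $\tilde\rho$ on $(0,\ell)$. Since $\tilde\rho(x)/(\ell-x)$ is non-decreasing, $\E\zeta\ge\ell/3$. By Theorem \ref{Mix} we may take $u=\E\psi$. Then (\ref{key}) follows from (\ref{const}) and $t\,\E\xi\le\int_0^t\xi$.

{\it Case 3: $\nu\in\K'$, $N=2$.} Keep this notation and let $\tilde T(x)=\int_x^\ell\tilde\rho$. We have
$$
2|\tilde\rho'(x)|\,\tilde T(x)\le\int_x^\ell2|\tilde\rho'|\tilde\rho\le\tilde\rho(x)^2,
$$
so $\tilde T/\tilde\rho^2$ is non-increasing. Hence $\zeta'/\zeta_0'$ is bounded and non-decreasing, where $\zeta_0(t)=1-\sqrt t$. The function
$$
H\zeta_0-\tfrac14\zeta_0-\tfrac34\E\zeta_0=\tfrac12+\tfrac14\sqrt t-\tfrac12\sqrt{t/2}-\tfrac12\sqrt{1-t/2}
$$
is convex in $\sqrt t$, vanishes at $0$ and has integral zero. So its integral over each $(0,t)$ is nonpositive. Lemma \ref{Comp}, with $\b=1/4$ and $\delta=3t/4$, gives the same conclusion for $\zeta$.

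Take $u(x)=(\psi(x)+\psi(1-x))/2$. As $\zeta$ is convex, $H\zeta$ is non-increasing and $u^*(t)=A'-H\zeta(1-t)$. Therefore
$$
\int_0^t\big(u^*-\tfrac14\psi-\tfrac34\E\psi\big)=\int_0^{1-t}\big(H\zeta-\tfrac14\zeta-\tfrac34\E\zeta\big)\le0.
$$
Put $F=\int_0^t\xi/\E\xi$ and $F_0=\int_0^t\xi_0/\E\xi_0$. The function $\xi\ge0$ is concave and non-increasing, so it is a concave function of $\xi_0$, and $\xi/\xi_0$ is non-decreasing in $t$. Thus $t\le F\le F_0$. Moreover,
$$
\theta=(1-\a)(2^\a-1)/\a\le(1-\a)2^\a\log2\le\log2<3/4.
$$
It follows that $\int_0^t(u^*-1)\le(\theta t+(1-\theta)F)\,\E\xi$, and it suffices to check that
$$
\theta t+(1-\theta)F\le\b_zF+\gamma_z+z\theta t
$$
for $F=t$ and for $F=F_0$. The first case is (\ref{const}). For the second, note that $\f_N-1-\theta\,\E\xi_0-(1-\theta)\xi_0$ is convex in $\xi_0$, vanishes at $t=1$ and has integral zero. Its integral over $(0,t)$ is therefore nonnegative, and we conclude by (\ref{key}) for $\psi=\f$. The claim is proved.
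\smallskip

Let $P=1+\theta\,\E\xi$. Subtract $(zP-1)t$ from both sides of (\ref{key}), use $z-1=\b_zd_z$, and maximize over $t$. We obtain
\begin{equation}\label{call}
\E(u-zP)_+\le\b_z\E(\xi-d_z)_++\gamma_z\E\xi,
\end{equation}
with equality for $\psi=\f$. For $z=1$ the right hand side equals $\E(u-P)$, and so $u\ge P$. Put $x=u/P$ in Taylor's formula
$$
x^{-q}=1-q(x-1)+q(q+1)\int_1^\infty(x-z)_+z^{-q-2}dz,\qquad x\ge1.
$$
By (\ref{call}), we get $P^{1+q}M_q(u)^{-q}\le\E\,\Gamma(\xi)$, where
$$
\Gamma(x)=1+\theta x-q(1-\theta)x+q(q+1)\int_1^\infty\big(\b_z(x-d_z)_++\gamma_zx\big)\frac{dz}{z^{q+2}}
$$
is Lipschitz and independent of $\nu$. Let $\l=\f_N(1)/M_q(\f_N)$. By Young's inequality,
$$
P^{1+q}M_q(u)^{-q}\ge(1+q)\l^qP-q\l^{1+q}M_q(u).
$$
Both estimates are equalities for $\psi=\f$. Define
$$
\Theta(1+x)=\frac{(1+q)\l^q(1+\theta x)-\Gamma(x)}{q\l^{1+q}}.
$$
Then $M_q(u)\ge\E\,\Theta(\psi)$, with equality for $\psi=\f$. This proves (\ref{tha}). For $\nu=\pi_{(0,t)}$ we have $u^*=t^{-\a}\f_N$, and the last inequality becomes $\int_0^t\Theta(\f)\le r\int_0^t\f$. Subtracting this from the equality for $t=1$, we get (\ref{thb}).
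\end{proof}

By (\ref{tha}), (\ref{thb}) and a dilation,
\begin{equation}\label{one}
Y(\pi_I)\ge r\mean\pi_I\qquad\text{for every bounded interval }I.
\end{equation}
Next we split $\pi_I$ into two parts. The proof is an extreme point argument, in the spirit of the localization method of \cite{FG}.

\begin{lem}\label{Two}
Let $I=(a,b)$, where $0<a<b<\infty$. Let $0<m_1<1$, and let $I_1$ be the initial subinterval of $I$ of length $m_1|I|$. Suppose that $Y_1>Y_2>0$ and
$$
Y_1\le r\mean\pi_{I_1},\qquad m_1Y_1+(1-m_1)Y_2\le r\mean\pi_I.
$$
Then $\pi_I=m_1\nu_1+(1-m_1)\nu_2$, for some laws with $Y(\nu_i)\ge Y_i$.
\end{lem}
\begin{proof}
We may assume that $b=1$. Put $B=\f(a)$ and $I_2=I\setminus I_1$. If $Y(\pi_I)\ge Y_1$, take $\nu_1=\nu_2=\pi_I$. If $Y(\pi_{I_2})\ge Y_2$, take $\nu_i=\pi_{I_i}$. In the remaining case, by (\ref{one}),
\begin{equation}\label{start}
1\le Y(\pi_{I_2})<Y_2<Y(\pi_I)<Y_1\le Y(\pi_{I_1})\le B.
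\end{equation}
All laws below are on $[1,B]$. Let $\G$ be the set of laws $\nu=m\nu_1+(1-m)\nu_2$ such that $0\le m\le1$ and
$$
Y(\nu_1)\ge Y_1,\qquad Y(\nu_2)\ge Y_2,\qquad mY_1+(1-m)Y_2\ge\int\Theta\,d\nu.
$$
(A component of weight zero can be taken to be the point mass at $B$.) This set is convex and weakly compact. It suffices to prove that $\pi_I\in\G$. Indeed, (\ref{thb}) then gives $m\ge m_1$, and we can move $(m-m_1)\nu_1$ to the second component, since $\{Y\ge Y_2\}$ is convex.

Let $\K_0$ consist of those $\nu\in\K$ whose interval is $(1,A')$, $A'\le B$, and for which $Y_2\le Y(\nu)\le Y_1$. For such $\nu$, by (\ref{hazard}),
$$
0<Y_2-1\le\int_1^{A'}T\le\frac1{\rho(1+)}\int_1^{A'}T^{-\a}\rho=\frac1{(1-\a)\rho(1+)}.
$$
So the densities are uniformly bounded. By Helly's theorem, and since convexity is preserved under pointwise limits, $\K_0$ is compact.

If $\nu$ has rearrangement $\psi$, let $\nu_t^+$ and $\nu_t^-$ be the laws of $\psi$ on $(0,t)$ and on $(t,1)$. Let $\Omega$ be the set of $\nu\in\K_0$ such that either $Y(\nu)\in\{Y_1,Y_2\}$, or
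\begin{equation}\label{cut}
Y(\nu_t^+)\ge Y_1\quad\text{and}\quad Y(\nu_t^-)\le Y_2
\end{equation}
for some $t\in(0,1)$. By (\ref{start}), $\pi_I\in\Omega$. The set $\Omega$ is compact. Indeed, $\nu_t^\pm$ depend continuously on $(\nu,t)$, and if the points $t$ tend to $0$ or to $1$ along a convergent sequence of laws, then the limit has $Y=Y_2$ or $Y=Y_1$, respectively.

Suppose that $\pi_I\notin\G$. By the Hahn--Banach theorem, some continuous $\eta$ has a larger integral with respect to $\pi_I$ than with respect to any law in $\G$. Among the maximizers of $\int\eta\,d\nu$ on $\Omega$, choose $\nu$ with the largest mean. Then $\nu\notin\G$, and so $Y_2<Y(\nu)<Y_1$ by (\ref{tha}).

The functions $Y(\nu_t^\pm)$ are continuous and non-increasing in $t$. Hence the points satisfying (\ref{cut}) form a compact interval in $(0,1)$, with $Y(\nu_t^-)=Y_2$ at its left end and $Y(\nu_t^+)=Y_1$ at its right end. It therefore contains a point $t$ with
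$$
Y(\nu_t^+)-Y_1=Y_2-Y(\nu_t^-).
$$
If both sides vanished, (\ref{tha}) would give $\nu=t\nu_t^++(1-t)\nu_t^-\in\G$. So both inequalities in (\ref{cut}) are strict at this point. Thus $\Omega$ contains every law of $\K$ on the same interval $(1,A')$ which is close enough to $\nu$.

Let $W^{-\kappa}$ be the density of $\nu$, and assume first that $W$ is not constant. For $\e>0$ write
$$
W^{-\kappa}=\tfrac12(W+\e)^{-\kappa}+S(W)^{-\kappa}.
$$
The function $S$ so defined on $(0,\infty)$ is increasing. It is also convex, because its epigraph is
$$
\big\{(w,y):\ w\le\big(y^{-\kappa}+\tfrac12(w+\e)^{-\kappa}\big)^{-1/\kappa}\big\},
$$
and the expression on the right is concave in $(w,y)$. Hence $\nu$ is a proper convex combination of two laws in $\K$, both of which tend to $\nu$ as $\e\to0$. For small $\e$ they belong to $\Omega$, and so both are maximizers. The first has a larger mean than $\nu$, since $W/(W+\e)$ is non-decreasing and not constant. This is a contradiction.

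Thus $\nu$ is uniform on $(1,A')$. Define $m$ by $mY_1+(1-m)Y_2=\int\Theta\,d\nu$. Then $m<1$ by (\ref{tha}), and $m>0$ because $\nu\notin\G$. By Theorem \ref{Mix}, $Y$ equals the mean on uniform laws. So (\ref{cut}) gives $Y_1-Y_2\le(A'-1)/2$, and
$$
Y(\nu_m^+)=Y(\nu)+(1-m)\frac{A'-1}2\ge\int\Theta\,d\nu+(1-m)(Y_1-Y_2)=Y_1.
$$
For $0\le k<\infty$ let $\omega_k(x)=\min\{1,(kx+c_k)_+\}$, where $c_k$ is determined by $\int\omega_k\,d\nu=m$. Let $\omega_\infty$ be the limiting characteristic function. The laws $\omega_k\nu/m$ form a continuous path from $\nu$ to $\nu_m^+$. Hence, for some $k\in[0,\infty]$, the law $\nu_1=\omega_k\nu/m$ has $Y(\nu_1)=Y_1$. Put $\nu_2=(1-\omega_k)\nu/(1-m)$. Both densities are concave where they are positive, so $\nu_1\in\K'$ and $\nu_2\in\K$. By (\ref{tha}),
$$
mY_1+(1-m)Y(\nu_2)\ge\int\Theta\,d\nu,
$$
that is, $Y(\nu_2)\ge Y_2$. Therefore $\nu\in\G$, which is again a contradiction.
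\end{proof}

The general case reduces to that of two values. A reduction of this kind is used for uniform laws in \cite{MWW}.

\begin{teo}\label{Split}
Let $0<\a<1$, $0<q\le\infty$ and $I=(a,b)$, $0\le a<b<\infty$. Let $v$ be a non-increasing function on $I$ taking the values $y_1>\dots>y_n>0$ on intervals of lengths $m_1|I|,\dots,m_n|I|$. Assume that
\begin{equation}\label{maj}
\int_a^tv\le\int_a^t\f\quad(a<t<b),\qquad\int_Iv=\int_I\f.
\end{equation}
Then $\pi_I=\sum m_i\nu_i$, where each law $\nu_i$ has an $N$-average $u_i$ with $M_q(u_i)\ge r_qy_i$.
\end{teo}
\begin{proof}
Let $q<\infty$. The case $n=1$ is (\ref{one}). The case $n=2$, $a>0$ is Lemma \ref{Two} with $Y_i=ry_i$. If $n=2$ and $a=0$, the lemma applies to $I+\e$ with $Y_i=\l_\e ry_i$, for suitable $\l_\e\to1$. The resulting laws are dominated by $\pi_{I+\e}/m_i$ and hence are tight, and we pass to a weak limit.

For $n\ge3$ we use induction. Fix the $y_i$ and let the vector $m=(m_i)$ vary. As $\int_a^t\f$ is concave, the inequality in (\ref{maj}) need only be checked at the $n-1$ partition points. The admissible vectors form a compact convex subset of the affine space
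$$
\sum m_i=1,\qquad\sum m_iy_i=\mean\pi_I,
$$
which has dimension $n-2\ge1$. So the given $m$ is a convex combination of two admissible vectors, each of which either has a zero coordinate or gives equality in (\ref{maj}) at an interior partition point. In the first case the inductive assumption applies to $I$, and in the second it applies to the two subintervals. We conclude by the convexity of the sets $\{Y\ge ry_i\}$.

Finally, let $q\to\infty$ and take weak limits of the joint laws which define the $u_i$. For fixed $q_0\le q$ we have $M_{q_0}(u_i)\ge M_q(u_i)\ge r_\infty y_i$. The bound for $M_{q_0}$ passes to the limit, and letting $q_0\to\infty$ we get the case $q=\infty$.
\end{proof}

\section{The $N$-term decomposition functional}

\noindent
We return to the exponent (\ref{alpha}). For $1<p<s\le\infty$ we have $0<\a<1$ and $1-\a=s'/p'$.

\begin{teo}\label{Main}
Let $1<p<s\le\infty$ and $N\ge2$. Then, for every $f\in L^{p,s}(R,\mu)$,
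$$
\|f\|'_{p,s}\le\|f\|_{(p,s),N}\le\frac{c_{p,s}}{C_N}\,\|f\|'_{p,s}.
$$
Equality holds on the left if $f^*=\f\chi_{(0,L)}$, and on the right if $f$ is a characteristic function.
\end{teo}
\begin{proof}
The left inequality follows from H\"older's inequality. If $f^*=\f\chi_{(0,L)}$, then $\|f\|'_{p,s}=\|f\|_{p,s}$ (test with a characteristic function), and so equality holds.

By Lemma \ref{Fatou}, it suffices to prove the right inequality for a simple $f\ge0$ whose support has measure $L\in(0,\infty)$. Consider the points $(\int_0^t\f,\int_0^tf^*)$, where $t$ runs over the endpoints of the steps of $f^*$ in $[0,L]$. Their least concave majorant is piecewise linear. It determines a partition of $(0,L)$ into finitely many intervals $I$, each a union of steps, and decreasing slopes $\l_I>0$, such that $v=f^*/\l_I$ satisfies (\ref{maj}) on $I$. The function $f^\circ=\sum\l_I\f\chi_I$ is the level function of $f^*$ with respect to $\f$. Halperin's theorem (\cite{Hal}, \cite[Theorem 4.1]{BKS}) states that $\|f\|'_{p,s}=\|f^\circ\|_{p,s}$, that is,
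\begin{equation}\label{halp}
\|f\|'_{p,s}=\Big(\sum_I\l_I^s\int_I\f\Big)^{1/s},\qquad\|f\|'_{p,\infty}=\max_I\l_I.
\end{equation}

Apply Theorem \ref{Split} to each $I$, with $q=s-1$. The $i$-th step in $I$ corresponds to the level set $\{f=\l_Iy_i\}$, of measure $m_i|I|$. On this set define $(X_1,\dots,X_N)$ so that it has the joint law which produces $u_i$. Since $\sum m_i\nu_i=\pi_I$, each $X_k$ is equimeasurable with $\f\chi_{(0,L)}$. Let $u$ be the arithmetic mean of the $X_k$. If $s<\infty$, then
$$
\int f^su^{1-s}d\mu\le\sum_I\sum_im_i|I|(\l_Iy_i)^s(ry_i)^{1-s}=r^{1-s}\sum_I\l_I^s\int_I\f.
$$
If $s=\infty$, then $f/u\le r^{-1}\max\l_I$. In both cases, Lemma \ref{Weight}(2) and (\ref{halp}) give
$$
\|f\|_{(p,s),N}\le r^{-1/s'}\|f\|'_{p,s},
$$
and $r^{-1/s'}=c_{p,s}/C_N$ by (\ref{CN2}).

For $f=\chi_E$, (\ref{halp}) gives $\|f\|_{p,s}=c_{p,s}\|f\|'_{p,s}$, while $\|f\|_{p,s}=C_N\|f\|_{(p,s),N}$ by Theorem \ref{Lower}. So equality holds on the right.
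\end{proof}

\begin{cor}\label{Rate}
Let $1<p<s\le\infty$, and let $\varrho=s(p-1)/(s-p)$, with $\varrho=p-1$ if $s=\infty$. Then $N^\varrho(c_{p,s}/C_N-1)$ has a finite positive limit as $N\to\infty$.
\end{cor}
\begin{proof}
Note that $\varrho=(1-\a)/\a$. For fixed $t\in(0,1)$ we have $h(t)\to\f(1-t)$ and $\bar h(t)\to\f(1-t)/(1-\a)$. Hence $t_N\to0$, and $h(t_N)=\bar h(t_N)\to1/(1-\a)$. This gives $N^{\a-1}t_N^{-\a}\to1/\varrho$, that is, $t_N\sim\varrho^{1/\a}N^{-\varrho}$.

Put $Z=(1-\a)\f_N$, so that $\E Z=1$. For $0<x\le1$,
$$
Z(t_Nx)\to Z_0(x):=1-\a+\a x^{-\a},\qquad1-\a\le Z(t_Nx)\le Cx^{-\a}.
$$
Therefore $1-Z(1)=\int_0^{t_N}(Z-Z(1))\sim t_N\a^2/(1-\a)$. If $s=\infty$, then $c_{p,s}/C_N=1/Z(1)$, and we are done. If $s<\infty$, put $\Psi(x)=x^{1-s}-1+(s-1)(x-1)$, which is positive for $x\ne1$. Since $\Psi(Z(1))=O(t_N^2)$,
$$
(c_{p,s}/C_N)^s-1=\int_0^1\Psi(Z)\sim t_N\int_0^1\Psi(Z_0).
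$$
\end{proof}

\section{The triangle inequality}

\noindent
Theorem \ref{Lower} gives the best constant in (\ref{tri}) for $s>\max(1,p)$. The other indices are elementary, and we include them to cover the whole range.

\begin{teo}\label{Triangle}
Let $0<p<\infty$, $0<s\le\infty$ and $N\ge2$. The best constant in (\ref{tri}) is $C_N$ if $s>\max(1,p)$. Otherwise it is $N^{1/\gamma-1}$, where $\gamma=\min(1,p,s)$.
\end{teo}
\begin{proof}
Let $s\le\max(1,p)$. For the upper bound it suffices to show that $\|\cdot\|_{p,s}^\gamma$ is subadditive. If $s\le p$, this follows from Lorentz's theorem, since $\|f\|_{p,s}^\gamma=\||f|^\gamma\|_{p/\gamma,s/\gamma}$. If $p<s\le1$, take $f_k$, $\l_k$ and $\s_k$ as in the proof of Theorem \ref{Lower}, now with $\sum\l_k^p=1$. Lemma \ref{Weight}(1) with $\s=\min_k\s_k/\l_k^p$ gives
$$
\Big\|\sum f_k\Big\|_{p,s}^s\le\sum_k\int_Ef_k^s\,(\s_k/\l_k^p)^{s/p-1}d\mu=\sum_k\l_k^p=1.
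$$
Optimality is trivial for $\gamma=1$. For $\gamma=p$, take the characteristic functions of $N$ disjoint sets of equal measure. For $\gamma=s$, take $f_k=\e^{-k/p}\chi_{E_k}$, with disjoint sets of measure $\e^k$, and let $\e\to0$.
\end{proof}

\begin{rem}
For $\max(1,p)<s<\infty$, the modulus of concavity of $L^{p,s}$ is
$$
C_2=\bigg(\frac sp\int_0^1\Big(\frac{t^{-\a}+(1-t)^{-\a}}2\Big)^{1-s}dt\bigg)^{-1/s}.
$$
For example, $C_2=\sqrt{3/2}$ in $L^{1,2}$. In $L^{2,\infty}$ one finds $C_N=\min\bar h=2\sqrt{1-1/N}$, and Theorem \ref{Main} becomes
$$
\|f\|'_{2,\infty}\le\|f\|_{(2,\infty),N}\le\sqrt{\frac N{N-1}}\,\|f\|'_{2,\infty}.
$$
\end{rem}

We finish with the $p$-triangle inequality. For $p\le s\le1$ we have just seen that it holds with constant $1$.

\begin{teo}\label{Ptri}
Let $0<p<1<s\le\infty$. Then, for every finite family in $L^{p,s}(R,\mu)$,
$$
\Big\|\sum_kf_k\Big\|_{p,s}\le K_{p,s}\Big(\sum_k\|f_k\|_{p,s}^p\Big)^{1/p},
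$$
where
$$
K_{p,s}=s^{-1/s}\Big(\frac{1-p/s}{1-p}\Big)^{1/p-1/s},
$$
and no smaller constant is possible.
\end{teo}
\begin{proof}
Now $\a>1$. As $N\to\infty$, locally uniformly on $(0,1)$,
$$
N^{1-\a}h(t)\to t^{-\a},\qquad N^{1-\a}\bar h(t)\to\frac{t^{1-\a}}{(\a-1)(1-t)}.
$$
Hence $t_N\to\tau:=1-1/\a=(1-p)/(1-p/s)$, and $1\le N^{1-\a}\f_N(t)\to\min(t,\tau)^{-\a}$. We have $(\a-1)/s'=1/p-1$ and, for $s<\infty$,
$$
\frac sp\int_0^1\min(t,\tau)^{s/p-1}dt=s\,\tau^{s/p-1}.
$$
So (\ref{CN2}) gives $N^{1-1/p}C_N\to K_{p,s}$. Since $(\sum_{k=1}^Na_k^p)^{1/p}\le N^{1/p-1}\sum a_k$ for $a_k\ge0$, any admissible constant is at least $N^{1-1/p}C_N$ for every $N$, and hence at least $K_{p,s}$.

To prove the inequality, we may assume that the $f_k$ are simple and that $a_k=\|f_k\|_{p,s}>0$ satisfy $\sum a_k^p=1$. Split $f_k$ into $n_k=\lceil na_k^p\rceil$ equimeasurable parts with disjoint supports. Each part has quasi-norm $n_k^{-1/p}a_k$. With $N=\sum n_k$, Theorem \ref{Triangle} yields
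$$
\Big\|\sum_kf_k\Big\|_{p,s}\le N^{1-1/p}C_N\sum_k(n_k/N)^{1-1/p}a_k.
$$
The right hand side tends to $K_{p,s}$ as $n\to\infty$.
\end{proof}

\end{document}
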